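# A Wiener-type criterion for pointwise boundary regularity of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Zhang proved that a solution of the Dirichlet problem that vanishes to order $k$ at a $C^{l,\alpha}$ boundary point has a Taylor expansion of order $k+l+\alpha$ there. They require the boundary to be uniformly close to a polynomial graph. We replace this by a capacitary condition that makes sense for every open set, and we prove that the condition is necessary and sufficient for the expansions to hold in the mean. The result allows measurable coefficients and Dini moduli, and it contains the Lian–Zhang theorem.

## 1. Introduction

Throughout, $n\ge2$, $\Omega\subset\mathbb R^n$ is an arbitrary open set with $0\in\partial\Omega$, and $\Omega_r=\Omega\cap B_r$. We fix a polynomial $p(x')$ with $p(0)=0$ and put
$$d(x)=x_n-p(x'),\qquad D=\{d>0\},\qquad \Gamma=\{d=0\}.$$
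Integrals over $\Gamma$ are taken with respect to $dx'$. Functions in $H^1_0$ are extended by zero.

### 1.1. Known results

The main theorem of Lian and Zhang [1, Theorem 1.1] is the following. Let $k,l\ge1$, $0<\alpha<1$, and suppose $\Delta u=f$ in $\Omega_1$ and $u=g$ on $\partial\Omega\cap B_1$. Assume $f\in C^{k+l-2,\alpha}(0)$, $g\in C^{k+l,\alpha}(0)$ and $u\in C^{k,\alpha}(0)$, and that the derivatives of $u$ and $g$ of order at most $k$ vanish at $0$. If
$$B_1\cap\{d>K|x'|^{l+\alpha}\}\subset\Omega_1\subset\{d\ge -K|x'|^{l+\alpha}\},\tag{1.1}$$
then $u\in C^{k+l,\alpha}(0)$.

The closest related results are these.

- Lian and Zhang [2] extended the theorem to fully nonlinear parabolic equations, under the parabolic form of (1.1).
- Guan, Wang and Zhou [3] proved $C^{1,\alpha}$ and $C^{2,\alpha}$ expansions in the $L^2$ mean for weak solutions, under (1.1).
- Kenig and Zhao [4] obtained the leading term of a harmonic function at boundary points of $C^{1,\mathrm{Dini}}$ domains. Kriventsov and Li [5] did so at conical points, under a one-point condition in Hausdorff distance.
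- Choi, Dong and Kim [6] proved a gain of regularity at critical points for coefficients of Dini mean oscillation.

The boundary results [1–5] all control the boundary in a uniform norm. Capacitary and integral criteria are classical for one first-order question: whether a positive harmonic function has a finite nonzero normal derivative. These are Lelong-Ferrand's test for minimal thinness [7] and the theorems of Burdzy, Carroll and Gardiner for Lipschitz graphs (see [8]). I know of no such criterion for higher-order expansions on general open sets.

### 1.2. The defect

Let $\mu_r=dx'|_\Gamma+r^{-1}dx|_{\{d<0\}}$. Define
$$\operatorname{Cap}(r)=\inf\Big\{\int_{B_r}|\nabla w|^2:\ w\in\operatorname{Lip}(B_r),\ 0\le w\le d^+,\ w=d^+\text{ on }B_r\setminus\Omega\Big\},$$
$$\operatorname{En}(r)=\sup\Big\{\Big(\int|\phi|\,d\mu_r\Big)^2:\ \phi\in H_0^1(\Omega_r),\ \|\nabla\phi\|_2\le1\Big\},$$
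$$W(r)=r^{-n}\big(\operatorname{Cap}(r)+\operatorname{En}(r)\big).$$
The first quantity measures $D\setminus\Omega$ and is a local form of the capacity in [7]. The second measures $\Omega\setminus D$ and is the Green energy of $\mu_r$ in $\Omega_r$.

Following Calderón and Zygmund [9], we measure errors in the mean:
$$[v]_r=r^{-n}\int_{B_r}|v|,\qquad N_r(v)=[v]_r+r^{1-n}\int_{\Gamma\cap B_r}|v|.$$

Let $L=\operatorname{div}(A\nabla\,\cdot)$, where $A$ is measurable on $B_1$, $A\xi\cdot\xi\ge\lambda|\xi|^2$ and $|A|\le\lambda^{-1}$. Let $L_0=\operatorname{div}(A_0\nabla\,\cdot)$, where $A_0$ is a matrix of polynomials.

Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing, with $\omega(t)/t$ nonincreasing and $\int_0^1\omega(t)\,dt/t<\infty$. Put
$$\omega^*(r)=\int_0^1\min(1,r/t)\,\omega(t)\,\frac{dt}t .$$
Then $\omega^*$ is increasing and concave, and $\omega(1)r\le\omega(r)\le\omega^*(r)$. If $\omega=Kr^\alpha$ with $0<\alpha<1$, then $\omega^*\le Cr^\alpha$.

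For $v\in H^1_{\rm loc}(\Omega_r)$, the statement "$|v|\le b$ on $\partial\Omega\cap B_r$" means that $\eta(\pm v-b')^+\in H_0^1(\Omega_r)$ for all $b'>b$ and $\eta\in C_c^\infty(B_r)$ (compare [3]). This covers both continuous and variational boundary values.

### 1.3. New results

**Theorem 1 (sufficiency).** *Let $k\ge0$, $l\ge1$, $m=k+l$ and $q>n/2$. Assume*
$$W(r)+[A-A_0]_r\le r^{l-1}\omega(r)\qquad(0<r\le1).\tag{1.2}$$
*Let $u\in H^1_{\rm loc}(\Omega_1)\cap L^1(\Omega_1)$ solve $Lu=f$ weakly. Suppose there are polynomials $f_0$ and $g_0=O(|x|^{k+1})$, with coefficients bounded by $M$, such that for $0<r\le 1$*
$$\Big(r^{-n}\!\int_{\Omega_r}|f-f_0|^q\Big)^{1/q}\le Mr^{m-2}\omega(r),\qquad |u-g_0|\le Mr^m\omega(r)\ \text{ on }\partial\Omega\cap B_r.\tag{1.3}$$
*Put $U=(u-g_0)1_\Omega$ and $\mathcal M=M+\|u\|_{L^1(\Omega_1)}$. If $k\ge1$, assume also that $\liminf_{r\to0}r^{-k}[U]_r=0$.*

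*Then there is a polynomial $Q=O(|x|^k)$ of degree at most $m-1$, with coefficients bounded by $C\mathcal M$, such that*
$$N_r(U-d^+Q)\le C\mathcal M\,r^m\omega^*(r)\qquad(0<r\le r_0),\tag{1.4}$$
$$L_0(g_0+dQ)-f_0=O(|x|^{m-1}).\tag{1.5}$$
*The constants $C$ and $r_0$ depend only on $n,k,l,q,\lambda,\omega$, the degrees of the given polynomials, and a bound for the coefficients of $p$ and $A_0$.*

By the De Giorgi–Nash theorem $u$ is continuous in $\Omega_1$, so $U$ is defined at every point of $\Gamma\cap B_1$.

**Theorem 2 (the criterion).** *Let $l\ge1$, $0<\alpha<1$ and $[A-A_0]_r=O(r^{l-1+\alpha})$. The following are equivalent.*

1. *$W(r)=O(r^{l-1+\alpha})$ as $r\to0$.*
2. *Whenever $k\ge0$ and $u\in H_0^1(\Omega_1)$ solves $Lu=f_0$ for a polynomial $f_0$, with $[u]_r=o(r^k)$ if $k\ge1$, there is a polynomial $Q=O(|x|^k)$ such that*
$$N_r(u-d^+Q)=O(r^{k+l+\alpha}),\qquad L_0(dQ)-f_0=O(|x|^{k+l-1}).\tag{1.6}$$

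The mean expansion yields classical pointwise estimates.

**Corollary 3.** *In Theorem 1 let $A=A_0=I$, and let $P$ be the Taylor polynomial of degree $m$ of $g_0+dQ$. After decreasing $r_0$, the following hold.*

*(a) If $x\in\Omega_{r_0}\cap D$ and $t=\operatorname{dist}(x,\partial(\Omega\cap D))$, then*
$$|u(x)-P(x)|\le C\mathcal M\,(|x|/t)^n\,|x|^m\omega^*(|x|).$$

*(b) If $u\in C(\overline\Omega\cap B_1)$ and $|\Omega_r\setminus D|\le r^{n+l-1}\omega(r)$ for all $r\le1$, then for $r\le r_0$*
$$\sup_{\Omega_r}|u-P|\le\sup_{\partial\Omega\cap B_{2r}}|u-P|+C\mathcal M\,r^m\omega^*(r).$$

*(c) The Lian–Zhang theorem is a special case of (b).*

So the full-order expansion holds pointwise in nontangential regions. In the setting of (b), it holds uniformly in $\Omega$ exactly when the boundary values obey it.

The defect is easy to estimate.

**Proposition 4.** *Let $0<r\le1$. The constants below depend on $n$, $p$ and the Lipschitz constants involved.*

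*(a) $\operatorname{En}(r)\le C|\Omega_r\setminus D|$.*

*(b) If $(D\setminus\Omega)\cap B_r\subset\{d\le\psi(x')\}$ with $\psi\ge0$ Lipschitz, then $\operatorname{Cap}(r)\le C\int_{|x'|<r}\psi$.*

*(c) If $\Omega=\{x_n>\varphi(x')\}$ with $\varphi$ Lipschitz, and $\gamma>0$, then*
$$W(r)=O(r^\gamma)\iff r^{1-n}\int_{|x'|<r}|\varphi-p|\,dx'=O(r^{1+\gamma}).$$

By (a) and (b), condition (1.1) implies $W(r)\le Cr^{l-1+\alpha}$. The converse is far from true, as two examples with $p=0$ show.

**Example A.** Let $0<\beta<1$ and let $\Omega$ lie above the Lipschitz graph
$$\varphi(x')=\sum_{j\ge1}\big(2^{-j(1+\beta)-2}-|x'-2^{-j}e_1|\big)^+ .$$
The boundary is $C^{1,\beta}$ at $0$ and no better, so [1] gives expansions of order $k+1+\beta$. But $W(r)=O(r^{n\beta})$ by (c). If $n\beta$ is not an integer, we obtain mean and nontangential expansions of order $k+1+n\beta$.

**Example B.** Let $\{y_j\}$ be dense in $\mathbb R^{n-1}\setminus\{0\}$. Let $\Omega$ be the union of $\mathbb R^n_+$ and the vertical tubes
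$$|x'-y_j|<\min\big(|y_j|/2,\ 2^{-j}e^{-1/|y_j|}\big).$$
This domain is dense in $\mathbb R^n$, and its boundary has Lebesgue density $1/2$ at $0$, so (1.1) fails for every exponent. Yet $\operatorname{Cap}=0$ and $\operatorname{En}(r)\le Ce^{-1/(2r)}$, so Theorem 1 applies for every $l$.

We do not treat nonlinear, parabolic or oblique problems.

**Method.** At a scale where the defect is $\varepsilon$, an energy estimate approximates $u$ by a solution on $D$ with error $\varepsilon^{1/2}$. That would give only half of the exponent. A duality argument improves the error to $\varepsilon$ in $L^1$. It is modelled on the Aubin–Nitsche argument for nonconforming finite elements, with Cap and En playing the roles of the approximation and consistency errors. The summation over scales follows the telescoping method of [10].

## 2. Proof of Proposition 4

(a) Let $\phi\in C_c^\infty(\Omega_r)$ and $t\le0$. Integrating along vertical lines from below gives
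$$\int_{\{d=t\}}|\phi|\,dx'\le\int_{\Omega_r\setminus D}|\partial_n\phi|\le|\Omega_r\setminus D|^{1/2}\|\nabla\phi\|_2 .$$
Use this for $t=0$, and integrate it over $-Cr<t<0$.

(b) The function $w=(\min(d,2\psi-d))^+$ is admissible. It has bounded gradient and vanishes outside $\{0<d<2\psi\}$.

(c) The implication from right to left follows from (a) and (b). For the converse, let $\kappa\ge1$ be a Lipschitz constant for $\varphi$, $p$ and $\varphi-p$ on the unit ball, and put $t=r/(8\kappa)$.

Every admissible $w$ has $\nabla w=\nabla d$ a.e. on $(D\setminus\Omega)\cap B_r$. Hence $\operatorname{Cap}(r)\ge\int_{|x'|<t}(\varphi-p)^+$.

Next set
$$\psi=\min\big((p-\varphi)^+,\ \kappa(2t-|x'|)^+\big),\qquad \phi=(\psi-|d|)^+ .$$
Then $\phi\in H^1_0(\Omega_r)$, $\int_\Gamma\phi=\int\psi$ and $\int|\nabla\phi|^2\le C\int\psi$. Therefore $\operatorname{En}(r)\ge c\int\psi\ge c\int_{|x'|<t}(p-\varphi)^+$. ∎

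## 3. Reductions and tools

### Flattening $\Gamma$

The map $\Phi(x)=(x',d(x))$ is polynomial, has a polynomial inverse, preserves volume and fixes $0$. It transforms $A$ into $(\nabla\Phi\,A\,\nabla\Phi^T)\circ\Phi^{-1}$, and likewise $A_0$. The quantities Cap, En and $N_r$ change only by constant factors in their values and in the radius. Since $\omega$ and $\omega^*$ are doubling, our hypotheses and conclusions are preserved for small $r$, up to constants.

On returning to the original coordinates, we discard the terms of $Q$ of degree at least $m$. This changes $dQ$ by $O(|x|^{m+1})$, which affects neither (1.4) nor (1.5).

So in proving Theorems 1 and 2 we assume $d=x_n$. The set $\Omega$ remains arbitrary. The defect is now scale invariant: $W(1)$ for $r^{-1}\Omega$ equals $W(r)$ for $\Omega$. Also $A_0(0)$ is a limit of averages of $A$, so $A_0$ is uniformly elliptic near $0$.

Write $\mathcal A(v,\phi)=\int A\nabla v\cdot\nabla\phi$, and define $\mathcal A_0$ in the same way with $A_0$.

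### The smooth problem

A *model solution in $B_s$* is a function $h\in H^1(B_s)$ with $h=0$ on $\{x_n\le0\}$ and $L_0h=f_0$ in $B_s^+$. We use two standard facts about smooth uniformly elliptic operators [11, Chapters 6 and 8].

**(S1)** On a fixed smooth bounded domain, the solution of $L_0\psi=\zeta$ with zero boundary values and smooth $\zeta$ is smooth up to the boundary, and $\|\nabla\psi\|_\infty\le C\|\zeta\|_\infty$. The same holds for the adjoint operator.

**(S2)** A model solution is smooth up to $\Gamma\cap B_s$. If $f_0$ is a polynomial of bounded degree, then
$$\sup_{B^+_{s/2}}|\nabla^\nu h|\le C_\nu s^{-\nu}\Big([h]_s+s^2\sup_{B_s}|f_0|\Big).$$

The $L^1$ form of (S2) follows from the usual $L^2$ form and the next lemma.

**Lemma 5.** *Given $0<t<s\le2$, there is $\eta\in C_c^\infty(B_s)$, with $0\le\eta\le1$ and $\eta=1$ on $B_t$, such that every $z\in H^1(B_s)$ satisfies*
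$$\|z\nabla\eta\|_2\le\|\nabla(\eta z)\|_2+C\|z\|_{L^1(B_s)},\qquad \mathcal A(z,\eta^2z)\ge c\|\nabla(\eta z)\|_2^2-C\|z\|_{L^1(B_s)}^2 .$$

*Proof.* Take $\eta=\chi^{n+1}$ for an ordinary cutoff $\chi$. Then $|\nabla\eta|\le C\eta^\vartheta$ with $\vartheta=n/(n+1)$. Put $X=\nabla(\eta z)$ and $Y=z\nabla\eta$. The inequalities of Hölder, Sobolev and Young give, for every $\delta>0$,
$$\|Y\|_2\le C\|\eta z\|_{2n/(n-1)}^{\vartheta}\|z\|_1^{1-\vartheta}\le\delta\|X\|_2+C_\delta\|z\|_1 .$$
Both claims follow, since $A\nabla z\cdot\nabla(\eta^2z)=A(X-Y)\cdot(X+Y)\ge\frac\lambda2|X|^2-C|Y|^2$. ∎

## 4. Approximation with error linear in the defect

In the next lemma, $A_0$ is uniformly elliptic on $B_1$ with bounded coefficients, and $f_0$ is a polynomial of bounded degree.

**Lemma 6.** *Let $0<\varepsilon\le1$ and $W(1)+\|A-A_0\|_{L^1(B_1)}\le\varepsilon$. Let $u\in H^1(B_1)$ satisfy $\eta u\in H_0^1(\Omega_1)$ for all $\eta\in C_c^\infty(B_1)$, and*
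$$\int(A\nabla u+F)\cdot\nabla\phi=-\int(f_0+f_1)\phi\qquad\text{for all }\phi\in C_c^\infty(\Omega_1).\tag{4.1}$$
*Suppose that $|f_0|\le S$ and $|F|\le S|A-A_0|$ in $B_1$, and that $\|f_1\|_{L^q(B_1)}\le\sigma$. Then there is a model solution $h$ in $B_{1/256}$ with*
$$N_{1/256}(u-h)\le C\varepsilon\,([u]_1+S)+C\sigma .$$

*Proof.* Since $A$ and $A_0$ are bounded, $\|A-A_0\|_{L^2(B_1)}\le C\varepsilon^{1/2}$.

**Step 1: correcting Lipschitz functions.** Choose $w$ admissible for $\operatorname{Cap}(1)$ with $\int_{B_1}|\nabla w|^2\le2\varepsilon$. Put $\theta=w/x_n$ in $B_1^+$ and $\theta=0$ elsewhere. Thus $0\le\theta\le1$, and $\theta=1$ on $B_1^+\setminus\Omega$.

Let $s\le1$, and let $\psi$ be $T$-Lipschitz on $B_s$ and zero on $\{x_n\le0\}$. Then $|\psi|\le Tx_n^+$, so
$$|\theta\psi|\le Tw,\qquad|\nabla(\theta\psi)|\le T(|\nabla w|+2\theta).$$
Hardy's inequality on vertical segments gives $\|\theta\|_2\le2\|\partial_nw\|_2$. Hence $\theta\psi$ is Lipschitz, and
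$$\|\theta\psi\|_{H^1(B_s)}\le CT\varepsilon^{1/2},\qquad(1-\theta)\psi=0\ \text{ on }B_s\setminus\Omega.\tag{4.2}$$
We also use the fact that a Lipschitz function vanishing outside a bounded open set $O$ belongs to $H_0^1(O)$.

Steps 2 and 3 prove the following statement.

> **Claim.** Let $s\in\{1/2,1/32\}$, and let $h$ be a model solution in $B_s$ with $|\nabla h|\le T$, where $T\ge S$. Then there is a model solution $\tilde h$ in $B_{s/8}$ with
> $$N_{s/8}(u-\tilde h)\le C\big(\varepsilon^{1/2}[u-h]_s+\varepsilon T+\sigma\big).$$

**Step 2: the energy estimate.** Put $e=u-h$ and $E=[e]_s+\varepsilon^{1/2}T+\sigma$. Define
$$V_1=(A-A_0)\nabla h+F,\qquad V=A\nabla e+V_1=A\nabla u+F-A_0\nabla h .$$
On $B_s$ we have $\|V_1\|_1\le2T\varepsilon$ and $\|V_1\|_2\le CT\varepsilon^{1/2}$. Equation (4.1) and Green's formula for $h$ give, for $\phi\in H_0^1(\Omega_s)$,
$$\int V\cdot\nabla\phi=-\int f_1\phi-\int_{\{x_n<0\}}f_0\phi+\int_\Gamma(A_0\nabla h\cdot e_n)\phi ,\tag{4.3}$$
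where $\nabla h$ on $\Gamma$ is the limit from above.

By the definition of En, the last two terms are bounded by $CT\varepsilon^{1/2}\|\nabla\phi\|_2$. By Sobolev's inequality, the first is bounded by $C\sigma\|\nabla\phi\|_2$. Set
$$z=e+\theta h=u-(1-\theta)h .$$
Using (4.2), we obtain
$$|\mathcal A(z,\phi)|\le C(\varepsilon^{1/2}T+\sigma)\|\nabla\phi\|_2,\qquad\|z\|_{L^1(B_s)}\le CE .$$

Let $\eta$ be given by Lemma 5 with $t=s/2$. By (4.2), $\eta z\in H_0^1(\Omega_s)$. Take $\phi=\eta^2z$ and note that $\|\nabla\phi\|_2\le C\|\nabla(\eta z)\|_2$ by Poincaré's inequality. Lemma 5 gives $\|\nabla(\eta z)\|_2\le CE$.

Since $z=u$ on $\{x_n\le0\}$, the definition of En and (4.2) now yield
$$\|\nabla e\|_{L^2(B_{s/2})}+\|V\|_{L^2(B_{s/2})}\le CE,\qquad\int_{B_{s/2}}|u|\,d\mu_1\le C\varepsilon^{1/2}E.\tag{4.4}$$

**Step 3: duality.** Fix a smooth domain $G$ with $B^+_{s/4}\subset G\subset B^+_{s/2}$, and a cutoff $\chi\in C_c^\infty(B_{s/4})$ equal to $1$ on $B_{s/8}$. Solve
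$$L_0\tilde h=f_0\ \text{ in }G,\qquad\tilde h-(1-\chi)u\in H_0^1(G).$$
Extended by zero below $\Gamma$, $\tilde h$ is a model solution in $B_{s/8}$. The trace of $u-\tilde h$ on $\partial G$ is $\chi u$, which is supported in $\Gamma\cap B_{s/4}$.

Let $\zeta\in C_c^\infty(G)$ with $|\zeta|\le1$. Solve $\operatorname{div}(A_0^T\nabla\psi)=\zeta$ in $G$ with $\psi=0$ on $\partial G$, and extend $\psi$ by zero. By (S1), $|\nabla\psi|\le C$. Moreover $\mathcal A_0(\tilde h,\psi)=-\int f_0\psi=\mathcal A_0(h,\psi)$. Green's formula and the second estimate in (4.4) therefore give
$$\Big|\int_G(u-\tilde h)\zeta\Big|\le|\mathcal A_0(e,\psi)|+C\varepsilon^{1/2}E .$$

The function $(1-\theta)\psi$ lies in $H_0^1(\Omega_s)$ and vanishes on $\{x_n\le0\}$. Inserting it in (4.3), and using (4.2) and (4.4), we get
$$\Big|\int V\cdot\nabla\psi\Big|=\Big|\int V\cdot\nabla(\theta\psi)-\int f_1(1-\theta)\psi\Big|\le C(\varepsilon^{1/2}E+\sigma).$$
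Finally, $V-A_0\nabla e=(A-A_0)\nabla e+V_1$ has $L^1(B_{s/2})$ norm at most $C\varepsilon^{1/2}E$. Hence $|\mathcal A_0(e,\psi)|\le C(\varepsilon^{1/2}E+\sigma)$.

Taking the supremum over $\zeta$ gives $\|u-\tilde h\|_{L^1(G)}\le C(\varepsilon^{1/2}E+\sigma)$. The second estimate in (4.4) controls the parts of $N_{s/8}(u-\tilde h)$ on and below $\Gamma$. This proves the Claim.

**Step 4: applying the Claim twice.** By (S1), there is a model solution in $B_{1/2}$ with gradient at most $CS$. The Claim with $s=1/2$ turns it into a model solution $h_1$ in $B_{1/16}$ with
$$[u-h_1]_{1/16}\le C\varepsilon^{1/2}([u]_1+S)+C\sigma .$$
By (S2), $|\nabla h_1|\le C([u]_1+S+\sigma)$ in $B_{1/32}$. Applying the Claim to $h_1$ with $s=1/32$ proves the lemma. ∎

## 5. Proofs of Theorem 1 and Corollary 3

After increasing $M$ to $\mathcal M$ and dividing by it, we may assume $M=1$ and $\|u\|_{L^1}\le1$. In $\Omega$, the function $U$ satisfies (4.1) with
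$$F=(A-A_0)\nabla g_0,\qquad f_1=(f-f_0)1_\Omega,$$
and with $f_0$ replaced by $f_0-L_0g_0$. In Steps 1–5 we call this last polynomial $f_0$. In Steps 1–4 we also assume
$$f_0=O(|x|^{k-1}),\tag{5.1}$$
which is no restriction if $k\le1$. Step 5 shows that (5.1) always holds.

### Step 1: approximation at each scale

We claim that for $r\le r_0$ there is a model solution $h$ in $B_{r/512}$ with
$$N_{r/512}(U-h)\le Cr^{l-1}\omega(r)\big([U]_r+r^{k+1}\big).\tag{5.2}$$

Replace $U(x)$ by $U(rx/2)$ and rescale $\Omega$ accordingly. The data then satisfy the bounds of Lemma 6 with
$$\varepsilon=Cr^{l-1}\omega(r),\qquad S=Cr^{k+1},\qquad\sigma=Cr^m\omega(r),$$
and $|U|\le\sigma/2$ on $\partial\Omega\cap B_2$. It remains to remove these boundary values.

Let $\tau=(U-\sigma)^+-(-U-\sigma)^+$. Then $|U-\tau|\le\sigma$, and $\eta\tau\in H_0^1(\Omega_2)$ for every $\eta\in C_c^\infty(B_2)$. Exhaust $\Omega_1$ by open sets $O_j\Subset\Omega_1$, and let $u_j\in\tau+H_0^1(O_j)$ solve the equation (4.1) in $O_j$.

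The $u_j$ are bounded in $H^1(B_1)$ by the energy estimate. Since $L(U-u_j)=0$ in $O_j$, the maximum principle gives $|U-u_j|\le\sigma$. A weak limit $\hat u\in\tau+H_0^1(\Omega_1)$ therefore satisfies the hypotheses of Lemma 6, and $|U-\hat u|\le\sigma$ a.e. in $B_1$.

This bound also holds a.e. on $\Gamma\cap B_1$. Indeed, both functions are continuous in $\Omega_1$, and the trace of $\hat u$ vanishes a.e. on $\Gamma\setminus\Omega$. Lemma 6 applied to $\hat u$ gives (5.2).

### Step 2: telescoping

Let $R\le r_0$ be a radius to be chosen in Step 3. Constants do not depend on $R$ until it is chosen. Put
$$\rho_i=512^{-i}R,\qquad\varepsilon_i=\rho_i^{l-1}\omega(\rho_i),\qquad a_i=[U]_{\rho_i}+\rho_i^{k+1}.$$
Note that $a_{i+1}\le Ca_i$. Let $h_i$ be given by (5.2) at $r=\rho_i$, and set
$$v_0=h_0,\quad b_0=a_0,\qquad v_{i+1}=h_{i+1}-h_i,\quad b_{i+1}=\varepsilon_ia_i .$$
Then $[v_i]_{\rho_{i+1}}\le Cb_i$, and $L_0v_i=0$ in $B^+_{\rho_{i+1}}$ for $i\ge1$. By (S2), using (5.1) when $i=0$,
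$$|\nabla^\nu v_i|\le Cb_i\rho_i^{-\nu}\quad\text{in }B^+_{\rho_{i+2}},\qquad0\le\nu\le m+1 .$$

Let $\Pi_j$ denote the Taylor polynomial of degree $j$ at $0$, taken from above $\Gamma$. Suppose that $1\le j\le m$ and $\sum_ib_i\rho_i^{-j}<\infty$. Then
$$P_j=\sum_i\Pi_jv_i=\lim_i\Pi_jh_i$$
exists and vanishes on $\Gamma$. In $B_{\rho_{I+2}}$ we have
$$U-P_j1_D=(U-h_I)+\sum_{i\le I}(v_i-\Pi_jv_i)1_D-\sum_{i>I}(\Pi_jv_i)1_D .$$
The terms of the first sum are bounded by $Cb_i(\rho_I/\rho_i)^{j+1}$, and those of the second by $Cb_i(\rho_I/\rho_i)^j$. Also $N_{\rho_{I+2}}(U-h_I)\le Cb_{I+1}$. Hence
$$N_{\rho_{I+2}}(U-P_j1_D)\le C\rho_I^{j}\sum_{i\ge0}b_i\rho_i^{-j}\min(1,\rho_I/\rho_i).\tag{5.3}$$

For $j=0$, every $\Pi_0v_i$ is zero. In that case (5.3) holds with $P_0=0$ and the sum restricted to $i\le I+1$, with no summability assumption.

### Step 3: the growth bound

We prove by induction on $j=0,\dots,k$ that
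$$P_j=0\qquad\text{and}\qquad a_i\le C\rho_i^{j+1}\ \text{ for all }i.\tag{5.4}$$

Put $y_i=a_i\rho_i^{-j-1}$. Whenever (5.3) holds with $P_j=0$, it gives
$$y_I\le C_1y_0+C_1\sum_{i\ge0}\varepsilon_iy_i\min(1,\rho_i/\rho_I)\qquad(I\ge0).\tag{5.5}$$
Here we used $\rho_I^{k-j}\le y_0$ and $y_1\le Cy_0$. The constant $C_1$ does not depend on $R$. By the Dini condition we can now fix $R$ so that $C_1\sum_i\varepsilon_i\le1/2$. Then $y_0\le C$.

For $j=0$, the sum in (5.5) involves only $i<I$. Induction on $I$ gives $y_I\le2C_1y_0$, which is (5.4).

Now let $1\le j\le k$ and assume (5.4) for $j-1$. Then $\sum b_i\rho_i^{-j}<\infty$. By (5.3) and dominated convergence, $[U-P_j1_D]_r=o(r^j)$. If $P_j\ne0$, this gives $[U]_r\ge cr^j\ge cr^k$ for all small $r$, contrary to hypothesis. Thus $P_j=0$, and (5.5) holds.

The sequence $y_i\rho_i$ is bounded, so $Y_t=\sup_iy_i\min(1,\rho_i/t)$ is finite for each $t>0$. Multiply (5.5) by $\min(1,\rho_I/t)$ and use
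$$\min(1,\rho_I/t)\min(1,\rho_i/\rho_I)\le\min(1,\rho_i/t).$$
This gives $Y_t\le C_1y_0+Y_t/2$. Letting $t\to0$, we get $y_I\le2C_1y_0$. This proves (5.4).

### Step 4: the expansion

By (5.4) with $j=k$, we have $b_i\le C\rho_i^m\omega(\rho_i)$. Thus $P_m$ exists and has bounded coefficients, and (5.3) gives
$$N_{\rho_{I+2}}(U-P_m1_D)\le C\rho_I^m\sum_i\omega(\rho_i)\min(1,\rho_I/\rho_i)\le C\rho_I^m\omega^*(\rho_I).$$
Since $P_m$ vanishes on $\Gamma$, we can write $P_m=x_nQ$. Since $\Pi_kP_m=P_k=0$, we have $Q=O(|x|^k)$. The estimate extends to intermediate radii because $\omega^*$ is doubling. This is (1.4).

Each $\Pi_mh_i$ satisfies $L_0\Pi_mh_i-f_0=O(|x|^{m-1})$. This is a closed condition on its coefficients, so $P_m$ satisfies it too. This is (1.5).

### Step 5: condition (5.1) is automatic

Suppose the lowest nonzero term of $f_0$ has degree $j-1$, where $1\le j<k$. Then all hypotheses, including (5.1), hold with $(k,l)$ replaced by $(j,1)$. Steps 1–4 give a homogeneous $Q$ of degree $j$ such that
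$$[U-x_n^+Q]_r=o(r^{j+1}),\qquad L_0(x_nQ)-f_0=O(|x|^j).$$
Since $j+1\le k$, the vanishing hypothesis forces $Q=0$. Then $f_0=O(|x|^j)$, a contradiction. Theorem 1 is proved. ∎

### Proof of Corollary 3

We return to the original coordinates and keep $\mathcal M=1$. Let $v=u-P$. By (1.3)–(1.5),
$$r^{-n}\int_{\Omega_r\cap D}|v|+r^{2-n/q}\|\Delta v\|_{L^q(\Omega_r)}\le Cr^m\omega^*(r).\tag{5.6}$$
If $z\ge0$ is continuous and $\Delta z\ge-|H|$ in $B_t(x)$, then, because $q>n/2$,
$$z(x)\le Ct^{-n}\int_{B_t(x)}z+Ct^{2-n/q}\|H\|_{L^q(B_t(x))}.\tag{5.7}$$

(a) Apply (5.7) to $|v|$, and use $t\le|x|$ and (5.6) with $r=2|x|$.

(b) On $\Omega_r\setminus D$ we have $|v|\le|U|+Cr^{k+1}$. By (1.4) and the volume hypothesis, (5.6) remains true with $\Omega_r$ in place of $\Omega_r\cap D$.

Let $b>\sup_{\partial\Omega\cap B_{2r}}|v|$. The function $z=(|v|-b)^+1_\Omega$ vanishes near $\partial\Omega\cap B_{2r}$ and satisfies $\Delta z\ge-|\Delta v|1_\Omega$ in $B_{2r}$. Apply (5.7) with $x\in\Omega_r$ and $t=r$.

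(c) In the setting of [1], $f$ is bounded, so the viscosity solution $u$ is a weak solution. Let $f_0$ and $g_0$ be the Taylor polynomials of $f$ and $g$. By Proposition 4, all hypotheses of (b) hold with $\omega=Cr^\alpha$. On $\partial\Omega\cap B_1$, condition (1.1) gives $|d|\le K|x|^{l+\alpha}$, so
$$|u-P|\le|g-g_0|+|dQ|+C|x|^{m+1}\le C|x|^{m+\alpha}.$$
Now (b) gives $|u-P|\le C|x|^{m+\alpha}$ in $\Omega_{r_0}$. For $|x|\ge r_0$, the estimate of [1] is immediate from the bound on $\|u\|_\infty$.

The polynomial identities of [1] also follow. We have $\Delta P=f_0$ by (1.5), and $P-g_0=O(|x|^{m+1})$ on $\Gamma$ by the definition of $P$. ∎

## 6. Proof of Theorem 2

The function $W$ is bounded on $(0,1]$: take $w=d^+$ and use Proposition 4(a). So (1) implies (2) by Theorem 1 with $\omega=Kr^\alpha$.

Assume (2), and put $\gamma=l-1+\alpha$. We call (1.6) an *expansion of type $k$*.

### Step 1: two nondegenerate solutions

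Let $u_1,u_2\in H_0^1(\Omega_1)$ solve $Lu_1=-1$ and $Lu_2=-|x|^2$. Both are nonnegative. Now flatten $\Gamma$. The right-hand sides remain nonzero, nonpositive polynomials, and the second vanishes at $0$.

Let $Q_1,Q_2$ be the polynomials in their expansions of type $0$. We claim that $Q_i(0)>0$. Nonnegativity gives $Q_i(0)\ge0$. If $Q_i(0)=0$, then $u=u_i$ satisfies $[u]_r=o(r)$.

Suppose more generally that $[u]_r=o(r^k)$ for some $k\ge1$. Take the expansion of type $k$, and let $H$ be the homogeneous part of $x_nQ$ of degree $k+1$. With $\bar L=\operatorname{div}(A_0(0)\nabla\,\cdot)$, we have
$$[u-H1_D]_r=o(r^{k+1}),\qquad f_0=\bar LH+O(|x|^k).$$
Since $u\ge0$ and $f_0\le0$, homogeneity gives $H\ge0$ and $\bar LH\le0$ in the half-space. But $H(0)=0$ and $\nabla H(0)=0$. By the strong maximum principle and Hopf's lemma, $H=0$.

Hence $[u]_r=o(r^{k+1})$ and $f_0=O(|x|^k)$. By induction on $k$, $f_0=0$. This contradiction proves the claim.

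Put $u_3=u_1-\frac{Q_1(0)}{Q_2(0)}u_2$. Then $[u_3]_r=o(r)$, so $u_3$ has an expansion of type $1$. Its right-hand side equals $-1$ at the origin.

### Step 2: a mean expansion controls the energy

Let $(u,k)$ be $(u_1,0)$ or $(u_3,1)$. For small $r$, replace $u,Q,f_0$ by
$$r^{-k-1}u(rx),\qquad r^{-k}Q(rx),\qquad r^{1-k}f_0(rx),$$
and rescale $\Omega$, $A$ and $A_0$ accordingly. Put $\varepsilon=r^\gamma$, $h=x_n^+Q$ and $e=u-h$.

Constants below do not depend on $r$. The coefficients of $Q$ and $f_0$ are bounded, and
$$N_2(e)+\|A-A_0\|_{L^1(B_2)}+\sup_{B_2^+}|L_0h-f_0|\le C\varepsilon.\tag{6.1}$$

Let $\eta$ be given by Lemma 5 with $t=1$ and $s=2$. Expanding $u=h+e$ gives
$$\mathcal A(e,\eta^2e)=\mathcal A(u,\eta^2u)-\mathcal A(h,\eta^2h)-\mathcal A(h,\eta^2e)-\mathcal A(e,\eta^2h).$$
By the equation for $u$ and (6.1),
$$\mathcal A(u,\eta^2u)=-\int f_0\eta^2h+O(\varepsilon),\qquad\mathcal A(h,\eta^2h)=-\int f_0\eta^2h+O(\varepsilon).$$
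In the second identity we replaced $A$ by $A_0$ and integrated by parts.

In the last two terms of the expansion, replacing $A$ by $A_0$ costs at most
$$C\varepsilon^{1/2}\big(\|\nabla(\eta^2e)\|_2+\|\eta\nabla e\|_2\big)\le C\varepsilon^{1/2}\big(\|\nabla(\eta e)\|_2+\varepsilon\big),$$
by Lemma 5. The terms $\mathcal A_0(h,\eta^2e)$ and $\mathcal A_0(e,\eta^2h)$ are integrals over $B_2^+$, where $h$ is a polynomial. Moving the derivative off $e$ by integration by parts bounds each of them by $CN_2(e)\le C\varepsilon$.

Lemma 5 now gives $\|\nabla(\eta e)\|_2^2\le C\varepsilon+C\varepsilon^{1/2}\|\nabla(\eta e)\|_2$. Therefore
$$\|e\|_{H^1(B_1)}^2\le C\varepsilon.\tag{6.2}$$

### Step 3: the bound for Cap

Take $u=u_1$. For small $r$ we have $Q\ge c>0$ on $B_2$, and $x_n^+-u/Q=-e/Q$.

Approximate $\eta u/Q\in H_0^1(\Omega_2)$ closely in $H^1$ by some $\phi\in C_c^\infty(\Omega_2)$. The Lipschitz function $v=x_n^+-\phi$ equals $x_n^+$ off $\Omega$. By (6.1) and (6.2),
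$$\int_{B_1}|\nabla v|^2+\int_{\Gamma\cap B_1}|v|\le C\varepsilon .$$

The function $w=\min(v^+,x_n^+)$ is admissible for $\operatorname{Cap}(1)$. Its energy is at most $\int_{B_1}|\nabla v|^2+|Z|$, where $Z=B_1^+\cap\{v>x_n\}$. Integrating $\partial_n(v-x_n)^+$ along vertical segments gives
$$\int_Z(\partial_nv-1)\ge-\int_{\Gamma\cap B_1}|v| .$$
Since $\partial_nv\le\frac12+\frac12|\nabla v|^2$, it follows that
$$|Z|\le\int_{B_1}|\nabla v|^2+2\int_{\Gamma\cap B_1}|v|\le C\varepsilon .$$
Thus $\operatorname{Cap}(1)\le C\varepsilon$.

### Step 4: the bound for En

Let $0\le\phi\in H_0^1(\Omega_1)$ with $\|\nabla\phi\|_2\le1$. For either choice of $u$, the equation and Green's formula give
$$\int_\Gamma A_0^{nn}Q\,\phi-\int_{\{x_n<0\}}f_0\phi=\mathcal A(u,\phi)-\mathcal A_0(h,\phi)-\int_{\{x_n>0\}}(L_0h-f_0)\phi .$$
By (6.1) and (6.2), the right-hand side is $O(\varepsilon^{1/2})$.

For $u_1$ we have $A_0^{nn}Q\ge c$ and $f_0\le0$. Hence $\int_\Gamma\phi\le C\varepsilon^{1/2}$.

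For $u_3$ we have $|Q|\le C$ and $f_0\le-1/2$ on $B_1$. Hence
$$\int_{\{x_n<0\}}\phi\le C\int_\Gamma\phi+C\varepsilon^{1/2}\le C\varepsilon^{1/2}.$$

Applying these bounds to $|\phi|$ for a general $\phi$ gives $\operatorname{En}(1)\le C\varepsilon$. Together with Step 3, and after undoing the scaling, this gives $W(r)\le Cr^\gamma$. ∎

## References

1. Y. Lian, K. Zhang, *Boundary pointwise regularity and applications to the regularity of free boundaries*, arXiv preprint, April 2022.
2. Y. Lian, K. Zhang, *Boundary pointwise regularity for fully nonlinear parabolic equations and an application to regularity of free boundaries*, arXiv:2208.01194.
3. T. Guan, L. Wang, C. Zhou, *Boundary pointwise regularity for the Poisson problem on uniform domain*, arXiv:2509.17690.
4. C. Kenig, Z. Zhao, *Expansion of harmonic functions near the boundary of Dini domains*, arXiv:2107.06324.
5. D. Kriventsov, Z. Li, *Asymptotic expansions for harmonic functions at conical boundary points*, arXiv:2307.10517.
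6. J. Choi, H. Dong, S. Kim, *Refined regularity at critical points for linear elliptic equations*, arXiv:2506.08281.
7. J. Lelong-Ferrand, *Étude au voisinage de la frontière des fonctions surharmoniques positives dans un demi-espace*, Ann. Sci. École Norm. Sup. 66 (1949).
8. T. Carroll, *Boundary behaviour of positive harmonic functions on Lipschitz domains*, Ann. Acad. Sci. Fenn. Math. 27 (2002), 231–236.
9. A. P. Calderón, A. Zygmund, *Local properties of solutions of elliptic partial differential equations*, Studia Math. 20 (1961).
10. X.-J. Wang, *Schauder estimates for elliptic and parabolic equations*, Chinese Ann. Math. Ser. B 27 (2006).
11. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
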